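\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cY{\mathcal{Y}}
\newcommand\hd{\hat d}
\newcommand\HS{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergent walks with arbitrary parabolic subgroups]{Local limit theorems for convergent random walks on relatively hyperbolic groups with arbitrary parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

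\begin{abstract}
We study symmetric convergent random walks on relatively hyperbolic groups. The parabolic subgroups are arbitrary and the law may have infinite support. Let $R$ be the inverse of the spectral radius. Assuming a moment of order $1/2$ for the relative distance, we prove that $R^np_n(e,e)$ is a sum of explicit heat kernels on the parabolic subgroups, evaluated at time $n+o(n)$. Under a doubling condition, we obtain a local limit theorem which is uniform in space. For virtually nilpotent parabolic subgroups and a finite second moment, it reads $p_n(x,y)\sim C_{x,y}R^{-n}n^{-\mathbf d/2}$. Both moment exponents are optimal. This extends a theorem of Dussaule, Peign\'e and Tapie on finitely supported laws and virtually abelian parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
Let $\Gamma$ be a finitely generated group, hyperbolic relative to a finite family $\Omega$ of infinite proper subgroups, the \emph{parabolic subgroups}. Fix a finite symmetric generating set $S$. We write $d$ for the word distance and $|x|=d(e,x)$. The \emph{relative distance} $\hd$ is the word distance for $S\cup\bigcup_{H\in\Omega}H$.

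Let $\mu$ be a symmetric probability measure on $\Gamma$ which is \emph{admissible}, meaning that its support generates $\Gamma$. Put $p_n(x,y)=\mu^{*n}(x^{-1}y)$ and let $R$ be the radius of convergence of $\sum_np_n(e,e)r^n$. The measure is \emph{aperiodic} if $p_n(e,e)>0$ for some odd $n$. It is \emph{convergent} if
$$\sum_{n\ge0}nR^np_n(e,e)<\infty .$$

Dussaule, Peign\'e and Tapie \cite[Theorem~1.3]{DPT} determined the asymptotics of $p_n$ for convergent aperiodic walks when \emph{$\mu$ is finitely supported} and \emph{the parabolic subgroups are virtually abelian}. They proved that
\begin{equation}\label{eq:DPT}
p_n(x,y)\sim C_{x,y}R^{-n}n^{-\mathbf d/2},
\end{equation}
where $\mathbf d$ is the least rank of a parabolic subgroup along which $\mu$ is spectrally degenerate. They also suggested an extension to virtually nilpotent parabolic subgroups.

In this paper we drop every assumption on the parabolic subgroups, and we replace finite support by the condition
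\begin{equation}\label{eq:moment}
\sum_{s\in\Gamma}\mu(s)\,\hd(e,s)^{1/2}<\infty .
\end{equation}
This condition puts no constraint on jumps inside a parabolic subgroup.

\subsection{Main results}
The \emph{weight} of a path $(x_0,\dots,x_n)$, $n\geq0$, is $\prod_{i=1}^nR\mu(x_{i-1}^{-1}x_i)$.

\begin{definition}
Let $H\in\Omega$. For $x\in\Gamma$ and $y\in H$, the \emph{hitting kernel} $V_H(x,y)$ is the total weight of the paths from $x$ to $y$ which meet $H$ only at their last point. For $x,y\in H$, the \emph{first return kernel} $q_H(x,y)=q_H(x^{-1}y)$ is the total weight of the paths of positive length from $x$ to $y$ with no intermediate point in $H$. Following \cite{DG}, we call $\mu$ \emph{spectrally degenerate along $H$} if $q_H$ has norm $1$ on $\ell^2(H)$. The set of such $H$ is denoted by $\Omega_*$.
\end{definition}

We will show that $V_H$ is a bounded operator from $\ell^2(H)$ to $\ell^2(\Gamma)$. Since $V_Hf$ extends $f$, the operator $M_H=V_H^*V_H$ is then invertible, and we can put
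$$W_H=V_HM_H^{-1/2},\qquad \cL_H=M_H^{-1/2}(1-q_H)M_H^{-1/2}.$$
Thus $W_H$ is an isometry, and $\cL_H$ is the Laplacian of the walk induced on $H$, corrected for the time spent outside $H$. With $\rho_af(x)=f(xa)$, define for $u\ge0$ and $a\in\Gamma$
$$b(u;a)=\sum_{H\in\Omega}\big(\mathrm e^{-u\cL_H}W_H^*\rho_aW_H\big)(e,e),\qquad b(u)=b(u;e)=\sum_{H\in\Omega}\mathrm e^{-u\cL_H}(e,e).$$
A positive function $f$ is \emph{doubling} if $\liminf_{u\to\infty}f(2u)/f(u)>0$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated relatively hyperbolic group. Let $\mu$ be a symmetric, admissible, aperiodic and convergent probability measure satisfying \eqref{eq:moment}. Then the operators $V_H$ are bounded, $\Omega_*$ is not empty, and the following holds.
\begin{enumerate}
\item For every $\epsilon\in(0,1)$ and all large $n$,
$$b\big((1+\epsilon)n\big)\le R^np_n(e,e)\le b\big((1-\epsilon)n\big).$$
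\item If $b$ is doubling, then
$$\sup_{x,y\in\Gamma}\big|R^np_n(x,y)-b(n;x^{-1}y)\big|=o\big(b(n)\big).$$
\end{enumerate}
\end{theorem}

For amenable subgroups, the correction $M_H$ reduces to a linear change of time.

\begin{theorem}\label{thm:amenable}
In the setting of Theorem~\ref{thm:main}, assume that every $H\in\Omega_*$ is amenable. For $H\in\Omega_*$, the function $q_H$ is a probability measure on $H$, and $\psi_H(x)=\sum_{y\in H}V_H(x,y)$ defines a positive function in $\ell^2(H\backslash\Gamma)$. Put
$$m_H=\sum_{x\in H\backslash\Gamma}\psi_H(x)^2,\qquad \phi_H(a)=\frac1{m_H}\sum_{x\in H\backslash\Gamma}\psi_H(x)\psi_H(xa),$$
and $\beta(u)=\sum_{H\in\Omega_*}q_H^{*\lfloor u/m_H\rfloor}(e)$. Then Theorem~\ref{thm:main}(1) holds with $\beta$ in place of $b$. If $\beta$ is doubling, then for all $x,y\in\Gamma$,
$$p_n(x,y)\sim R^{-n}\sum_{H\in\Omega_*}\phi_H(x^{-1}y)\,q_H^{*\lfloor n/m_H\rfloor}(e).$$
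\end{theorem}

\begin{theorem}\label{thm:nilpotent}
In the setting of Theorem~\ref{thm:amenable}, assume that $\sum_s\mu(s)|s|^2<\infty$. Then every $q_H$, $H\in\Omega_*$, has a finite second moment.

Suppose that some $H\in\Omega_*$ is virtually nilpotent, and let $\mathbf d$ be the least growth degree of such a subgroup. Then for all $x,y\in\Gamma$,
$$p_n(x,y)\sim C_{x,y}R^{-n}n^{-\mathbf d/2},\qquad C_{x,y}=\sum_Hc_H\,m_H^{\mathbf d/2}\,\phi_H(x^{-1}y)>0 .$$
The sum runs over the $H\in\Omega_*$ of growth degree $\mathbf d$, and $c_H=\lim_n n^{\mathbf d/2}q_H^{*n}(e)$.

If no $H\in\Omega_*$ is virtually nilpotent, then $R^np_n(e,e)=O(n^{-k})$ for every $k$.
\end{theorem}

This contains \eqref{eq:DPT}. The periodic case is covered by Remark~\ref{rem:periodic}. The two moment exponents cannot be lowered, and the doubling condition cannot be omitted.

\begin{proposition}\label{prop:sharp}
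There are symmetric, admissible, aperiodic and convergent probability measures of each of the following kinds.
\begin{enumerate}
\item For any $\alpha\in(0,1/2)$, a measure with $\sum\mu(s)|s|^\alpha<\infty$ and $\Omega_*=\emptyset$, on a free group with one cyclic parabolic subgroup.
\item For any $\alpha<\alpha'$ in $(0,2)$ and $\mathbf d\ge5$, a measure on $\Z^{\mathbf d}*\Z^{\mathbf d}$ with $\sum\mu(s)|s|^\alpha<\infty$ and $p_n(x,y)\sim C_{x,y}R^{-n}n^{-\mathbf d/\alpha'}$.
\item A finitely supported measure on a free product of two amenable groups for which $R^np_n(e,e)/b(n)$ does not tend to $1$.
\end{enumerate}
\end{proposition}

\subsection{Earlier work and method}
On non-elementary hyperbolic groups, symmetric finitely supported aperiodic walks satisfy $p_n(e,e)\sim CR^{-n}n^{-3/2}$, by work of Gou\"ezel and Lalley \cite{GL} and Gou\"ezel \cite{Go1}. Dussaule \cite{D1,D2} extended this to relatively hyperbolic groups when $\Omega_*=\emptyset$. The exponent $\mathbf d/2$ was first observed by Cartwright \cite{Ca} on free products of lattices; see also Candellero and Gilch \cite{CG} and \cite[Section~17]{Wo}. Those works use functional equations available for measures carried by the free factors. Further exponents occur for divergent walks \cite{DPT2}. We do not treat divergent or non-symmetric walks.

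The proof of \eqref{eq:DPT} in \cite{DPT} rests on the relative Ancona inequalities of \cite{DG}, on the stability of the Martin boundary and on Fourier analysis in the parabolic subgroups. These tools are not available here. In particular, Ancona inequalities can fail for measures with exponential tails \cite{Go2}. We instead approximate the resolvent of the walk \emph{in operator norm} by an orthogonal sum of resolvents, one for each parabolic coset. We then count the low spectrum with the von Neumann dimension.

Several ingredients have known antecedents. Cutting paths along barriers and estimating Hilbert--Schmidt norms comes from \cite{Go1}, and our path inequalities are of the type introduced by Simon \cite{Sim}. Splitting a convolution operator according to centres of triangles goes back to Haagerup \cite{Ha} and, for relatively hyperbolic groups, to Dru\c tu and Sapir \cite{DS}. Lemma~\ref{lem:nbhd}(3) is a form of Behrstock's inequality \cite{Be}. The comparison of Dirichlet forms in Section~\ref{ssec:nilp} follows Pittet and Saloff-Coste \cite{PS1}.

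\subsection{Organization of the paper}
Section~\ref{sec:basics} collects geometric and operator-theoretic facts. In Section~\ref{sec:decay} we prove that the Green function decays in the relative distance. Section~\ref{sec:parabolic} studies one parabolic subgroup, and Section~\ref{sec:full} assembles the contributions of all parabolic cosets. The three theorems are proved in Section~\ref{sec:LLT}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}.

\medskip
\noindent\textbf{Notation.} We write $f\lesssim g$ if $f\le Cg$, where $C$ depends only on $\Gamma,\Omega,S,\mu$. Inequalities between kernels are entrywise. The norm $\|\cdot\|$ is the $\ell^2$ norm or the associated operator norm, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. We put $\ell(x,y)=1+\hd(x,y)$ and $\ell(x)=\ell(e,x)$.

\section{Random walks on relatively hyperbolic groups}\label{sec:basics}

\subsection{Relative geodesics and projections}
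Let $\cY$ be the set of left cosets of the groups in $\Omega$. For $H\in\Omega$, choose an $H$-equivariant closest point projection $\pi_H:\Gamma\to H$ for the distance $d$. Put
$$\pi_{\gamma H}(x)=\gamma\pi_H(\gamma^{-1}x),\qquad d_Y(x,y)=d(\pi_Y(x),\pi_Y(y))\quad(Y\in\cY).$$
A \emph{relative geodesic} is a geodesic for $\hd$. There are integers $\nu,D\ge1$ with the following properties.
\begin{enumerate}[(G1)]
\item In a triangle of relative geodesics, each vertex of one side is within \emph{word} distance $\nu$ of a vertex of one of the other two sides \cite[Theorem~3.26]{Os}.
\item If $d_Y(x,y)>D$, every relative geodesic from $x$ to $y$ has two consecutive vertices in $Y$ \cite[Lemma~1.15]{Sis}. In particular $\#\{Y:d_Y(x,y)>D\}\lesssim\ell(x,y)$.
\item We have $d_Y\le d+D$, and $\pi_{Y'}(Y)$ has diameter at most $D$ if $Y\ne Y'$ \cite[Section~2]{Sis}.
\item We have $\sum_{Y:\,d_Y(x,y)>D}d_Y(x,y)\lesssim1+d(x,y)$ \cite[Theorem~3.1]{Sis}.
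\end{enumerate}

Let $(x|y)_z=\frac12\big(\hd(x,z)+\hd(y,z)-\hd(x,y)\big)$. By (G1), the distance $\hd$ is hyperbolic. Hence for some $\kappa>0$, the quantity $\varrho_z(x,y)=\mathrm e^{-\kappa(x|y)_z}$ satisfies $\varrho_z(x,y)\le\sqrt2\max(\varrho_z(x,u),\varrho_z(u,y))$. This gives Frink's chain inequality
\begin{equation}\label{eq:chain}
\varrho_z(x_0,x_n)\le2\sum_{i=1}^n\varrho_z(x_{i-1},x_i)\qquad(n\ge1).
\end{equation}
Indeed, remove a step such that each remaining part carries at most half of the sum, and use induction.

For $k\ge0$, let $I_k(x,y)$ be the set of points within word distance $k\nu$ of a vertex of some relative geodesic from $x$ to $y$. Put
$$\sigma^k_z(x;v,w)=\varrho_z(v,w)^{1/2}\,\one\big[z\in I_k(x,v)\cap I_k(x,w)\big].$$
These objects are $\Gamma$-equivariant. We only use $k\le3D+1$, so constants may depend on $k$.

\begin{lemma}\label{lem:interval}
The following holds for all points of $\Gamma$.
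\begin{enumerate}
\item $I_k(x,y)\subset I_{k+1}(x,u)\cup I_{k+1}(u,y)$.
\item If $z\in I_k(x,y)$, then $(x|y)_z\le k\nu$. The set $I_k(x,y)$ has boundedly many points on each relative sphere centred at $x$, and $\ell(x,y)\le\#I_k(x,y)\lesssim\ell(x,y)$.
\item $\sum_z\sigma_z^k(x;v,w)^2\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from (G1). By (G1) for a triangle with a trivial side, $I_k(x,y)$ lies within word distance $(k+1)\nu$ of any given relative geodesic from $x$ to $y$. Item (2) follows. If $z\in I_k(x,v)\cap I_k(x,w)$, then (2) gives
$$0\le(v|w)_z=(v|w)_x-\hd(x,z)+O(1).$$
Each value of $\hd(x,z)$ occurs boundedly many times, so the sum in (3) is dominated by a geometric series.
\end{proof}

Let $\cN_\eta(Y)$ be the $\eta$-neighbourhood of $Y$ for the word distance. We write $\chi_{\eta,Y}$ for its indicator function, viewed as a projection in $\ell^2(\Gamma)$.

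\begin{lemma}\label{lem:nbhd}
For every $\eta$ there is $C_\eta\ge1$ such that:
\begin{enumerate}
\item each point lies in at most $C_\eta$ of the sets $\cN_\eta(Y)$;
\item if $Y\ne Y'$, then $\cN_\eta(Y)\cap\cN_\eta(Y')$ has word diameter at most $C_\eta$;
\item there are sets $E_Y\subset\cN_\eta(Y)$ with $\#E_Y\le C_\eta$ such that the sets $\cN_\eta(Y)\setminus E_Y$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because word balls and $\Omega$ are finite. By (G3), if $Y\ne Y'$ then $\pi_{Y'}(\cN_\eta(Y))$ has diameter at most $D'=3D+2\eta$. This gives (2).

Let $E_Y=\{x\in\cN_\eta(Y):d_Y(e,x)\le D+D'\}$, a set of bounded diameter. Suppose that $x$ lies in both $\cN_\eta(Y)\setminus E_Y$ and $\cN_\eta(Y')\setminus E_{Y'}$, with $Y\neq Y'$. By (G2), a relative geodesic from $e$ to $x$ meets $Y\cup Y'$. Let $y$ be its first vertex in this union, say $y\in Y$. Then $d_{Y'}(e,y)\le D$ by (G2), and $d_{Y'}(y,x)\le D'$. Hence $x\in E_{Y'}$, a contradiction.
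\end{proof}

\subsection{Kernels and operators}
Recall that $0\le K\le K'$ implies $\|K\|\le\|K'\|$. The letter $L$ always ranges over $\{1,2,4,\dots\}$. For a function $f$ on $\Gamma$, put
$$f^{[L]}=f\,\one[L\le\ell<2L],\qquad\|f\|_*=\sum_LL^{1/2}\|f^{[L]}\| .$$

\begin{lemma}\label{lem:op}
\begin{enumerate}
\item If each point of $\Gamma$ lies in at most $m$ of the sets $O_j$, then $\|\sum_j\one_{O_j}K_j\one_{O_j}\|\le m\sup_j\|K_j\|$.
\item Let $E\subset\Gamma^2$ satisfy $\#\{v:(x,v)\in E,\ \ell(x,v)<2L\}\le mL$ for all $x$ and $L$. Then the kernel $f(x^{-1}v)\one_E(x,v)$ has norm at most $m^{1/2}\|f\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both items follow from the Cauchy--Schwarz inequality. For (1), use $\sum_j\|\one_{O_j}u\|\|\one_{O_j}u'\|\le m\|u\|\|u'\|$. For (2), write
$$\Big|\sum_vf^{[L]}(x^{-1}v)\one_E(x,v)u(v)\Big|^2\le mL\sum_v|f^{[L]}(x^{-1}v)|^2|u(v)|^2,$$
sum over $x$, take square roots and sum over $L$.
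\end{proof}

Equivariant operators on a finite sum of copies of $\ell^2(\Gamma)$ carry a faithful trace $\tr$, the sum of the diagonal entries at the copies of $e$. The \emph{dimension} of a closed invariant subspace is the trace of its orthogonal projection. For a positive semidefinite equivariant operator $B$, put $F_B(\lambda)=\tr\one_{[0,\lambda]}(B)$. We will use the min-max formula
\begin{equation}\label{eq:minmax}
F_B(\lambda)=\sup\{\dim E:\ \langle Bf,f\rangle\le\lambda\|f\|^2\text{ for all }f\in E\},
\end{equation}
where $E$ ranges over closed invariant subspaces; see \cite[Sections~1.1 and~2.1]{Lu}. The same notions apply to each $H\in\Omega$.

\medskip
\noindent\textbf{Standing assumptions.} Until the end of Section~\ref{sec:LLT}, the measure $\mu$ is symmetric, admissible, convergent and satisfies \eqref{eq:moment}. Put $Q=R\sum_s\mu(s)\rho_s$ and $\Delta=1-Q$. By symmetry, $\|Q\|=1$ and $1$ is in the spectrum of $Q$. For $t\ge0$, let
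$$G_t=\sum_{n\ge0}(1+t)^{-n-1}Q^n,\qquad G=G_0,\qquad g(a)=G(e,a).$$
The \emph{$t$-weight} of a path of length $n$ is its weight times $(1+t)^{-n}$. So $(1+t)G_t(x,y)$ is the total $t$-weight of the paths from $x$ to $y$. For $t>0$ we have $G_t=(\Delta+t)^{-1}$ and $\|G_t\|=1/t$. Convergence means that
$$\|g\|^2=\sum_n(n+1)R^np_n(e,e)<\infty .$$

\section{Decay of the Green function in the relative distance}\label{sec:decay}

\subsection{A substitute for Ancona inequalities}
A path must either jump over a point of a relative geodesic or go around it. These two possibilities are measured by the two terms of
$$\theta_z(x,v,w,y)=\one[z\in I_3(v,w)]+\sigma^3_z(x;v,w)\,\sigma^3_z(y;v,w).$$

\begin{lemma}\label{lem:barrier}
Let $x\ne y$ and $z\in I_0(x,y)$. Every path $(x_0,\dots,x_n)$ from $x$ to $y$ satisfies $\sum_i\theta_z(x,x_{i-1},x_i,y)\gtrsim1$. Consequently, for all $t\ge0$,
\begin{equation}\label{eq:barrier}
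G_t(x,y)\lesssim\sum_s\mu(s)\sum_vG_t(x,v)\,\theta_z(x,v,vs,y)\,G_t(vs,y).
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:interval}(1) throughout. We may assume that $z\notin I_3(x_{i-1},x_i)$ for all $i$. In particular $z\notin I_2(x,x)\cup I_2(y,y)$. Let $j<n$ be the last index with $z\notin I_2(x,x_j)$. Then $z\in I_1(x_j,y)$. Let $k>j$ be the first index with $z\notin I_2(x_k,y)$. Then $z\in I_2(x_j,x_k)$, so $\varrho_z(x_j,x_k)\ge\mathrm e^{-2\kappa\nu}$.

For $j<i\le k$ we have $z\in I_2(x,x_i)\cap I_2(x_{i-1},y)$. Since $z\notin I_3(x_{i-1},x_i)$, we also have $z\in I_3(x,x_{i-1})\cap I_3(x_i,y)$. Hence $\theta_z(x,x_{i-1},x_i,y)=\varrho_z(x_{i-1},x_i)$, and \eqref{eq:chain} proves the first claim. Multiplying by the $t$-weight and summing over paths gives \eqref{eq:barrier}.
\end{proof}

\subsection{A weighted estimate at the spectral radius}

\begin{proposition}\label{prop:besov}
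We have $\|g\|_*<\infty$. In particular $\sum_a\ell(a)g(a)^2<\infty$.
\end{proposition}

\begin{proof}
Fix $n$. Let $\tilde G(x,y)=\tilde g(x^{-1}y)$ be the total weight of the paths from $x$ to $y$ with at most $n$ steps, each of word length at most $n$. This class of paths is closed under taking subpaths, so \eqref{eq:barrier} holds for $\tilde G$ with the same constant. The function $\tilde g$ is finitely supported, so $X=\|\tilde g\|_*\in[1,\infty)$. By monotone convergence, it suffices to bound $X$ independently of $n$.

Define
$$A_s(x,v)=\tilde G(x,v)\big(\one[e\in I_3(v,vs)]+\sigma^3_e(x;v,vs)\big).$$
The substitution $a=x^{-1}v$, $z=x^{-1}$ and Lemma~\ref{lem:interval} give, for any $r$,
\begin{equation}\label{eq:AHS}
\big\|A_s\one[\ell(x,v)\ge r]\big\|_{\HS}^2\lesssim\ell(s)\sum_{\ell(a)\ge r}\tilde g(a)^2 .
\end{equation}
The same computation shows that the part of $A_s$ involving $\sigma^3_e$ has Hilbert--Schmidt norm $\lesssim1$. The other part is supported on $v\in I_3(e,s)^{-1}$. This set has boundedly many points on each relative sphere centred at $e$, hence $\lesssim L$ points in any relative ball of radius $2L$. By Lemma~\ref{lem:op}(2), this part has norm $\lesssim X$. Therefore
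\begin{equation}\label{eq:Aop}
\|A_s\|\lesssim\min\big(\ell(s)^{1/2},X\big).
\end{equation}

For $L\ge2$, let $K_L(x,y)=\tilde g^{[L]}(x^{-1}y)\one[e\in I_0(x,y)]$. Then
$$\|K_L\|_{\HS}^2=\sum_a\tilde g^{[L]}(a)^2\,\#I_0(e,a)\ge L\|\tilde g^{[L]}\|^2 .$$
By \eqref{eq:barrier}, $K_L(x,y)\lesssim\sum_s\mu(s)\sum_vA_s(x,v)A_{s^{-1}}(y,vs)$. When $L\le\ell(x,y)<2L$, each term satisfies one of the three conditions
$$\ell(x,v)\ge L/4,\qquad\ell(y,vs)\ge L/4,\qquad L/2<\ell(s)<3L .$$
In each case we bound one factor by \eqref{eq:AHS} and the other by \eqref{eq:Aop}. Since $\|\tilde g\one[\ell\ge L/4]\|\le2XL^{-1/2}$, we obtain
$$L^{1/2}\|\tilde g^{[L]}\|\lesssim\sum_s\mu(s)\ell(s)^{1/2}\min\big(\ell(s)^{1/2},X\big)\Big(XL^{-1/2}+\one[L/2<\ell(s)<3L]\Big).$$
The sum of the last factor over $L\ge2X^2$ is bounded by an absolute constant. Hence
$$X\lesssim\sum_{L<2X^2}L^{1/2}\|g^{[L]}\|+\sum_s\mu(s)\ell(s)^{1/2}\min\big(\ell(s)^{1/2},X\big).$$
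The right side is a function of $X$ which does not depend on $n$. It is $o(X)$ as $X\to\infty$: for the first sum because $\|g^{[L]}\|\to0$, and for the second by \eqref{eq:moment} and dominated convergence. So $X$ is bounded.
\end{proof}

\subsection{The long range part of the resolvent}

\begin{proposition}\label{prop:tail}
We have $\displaystyle\lim_{N\to\infty}\ \sup_{t>0}\ t\,\big\|G_t\one[\ell(x,y)>N]\big\|=0$.
\end{proposition}

\begin{proof}
Put $Z(x,y)=I_0(x,y)\setminus I_4(e,x)$. Any $z\in I_0(x,y)\cap I_4(e,x)\cap I_4(e,y)$ satisfies $\hd(x,z)=(e|y)_x+O(1)$, so there are boundedly many such points. Thus, for large $N$ and $\ell(x,y)>N$, one of $Z(x,y)$ and $Z(y,x)$ has at least $N/4$ elements. By transposition, it suffices to treat $K=G_t\one[x\ne y,\ \#Z(x,y)\ge N/4]$.

For $z\in Z(x,y)$, Lemma~\ref{lem:interval}(1) gives $z\in I_1(e,y)$ and $\sigma^3_z(x;v,w)\le\sigma^4_z(e;v,w)$. Averaging \eqref{eq:barrier} over $z\in Z(x,y)$, we get
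\begin{equation}\label{eq:tailsplit}
K\lesssim\sum_s\mu(s)\,G_t\,\rho_s\Big(\min\big(1,\ell(s)/N\big)B_s+N^{-1}B'_s\Big),
\end{equation}
where, writing $v=ws^{-1}$,
\begin{align*}
B_s(w,y)&=G(w,y)\,\one[I_1(e,y)\cap I_3(v,w)\ne\emptyset],\\
B'_s(w,y)&=G(w,y)\sum_{z\in I_1(e,y)}\sigma^4_z(e;v,w)\,\sigma^3_z(y;v,w).
\end{align*}

\emph{Step 1: $\|B_s\|\lesssim\ell(s)^{1/2}$.} Fix $y$ and $L$. Let $w$ satisfy $B_s(w,y)\ne0$ and $\ell(w,y)<2L$. We claim that there is
$$z'\in I_0(e,y)\cap I_4(v,w)\quad\text{with}\quad\hd(y,z')\le2L+10\nu .$$
There are $z_1\in I_0(e,y)$ and $z_0\in I_0(v,w)$ with $d(z_0,z_1)\le4\nu$. If $\hd(y,z_1)\le2L+10\nu$, take $z'=z_1$. Otherwise take $z'\in I_0(y,z_1)\subset I_0(e,y)$ with $\hd(y,z')=2L+\nu$. Then
$$z'\in I_1(y,w)\cup I_2(w,z_0)\cup I_2(z_0,z_1).$$
Points of the first set are at relative distance less than $2L+\nu$ from $y$. Points of the third are within relative distance $6\nu$ of $z_1$, whereas $\hd(z',z_1)>9\nu$. So $z'\in I_2(w,z_0)\subset I_2(v,w)$, which proves the claim.

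There are $\lesssim L$ choices for $z'$, and $\lesssim\ell(s)$ choices for $w^{-1}z'\in I_4(s^{-1},e)$. Hence there are $\lesssim L\ell(s)$ choices for $w$. Lemma~\ref{lem:op}(2), applied to the transpose of $B_s$, and Proposition~\ref{prop:besov} complete this step.

\emph{Step 2: $\|B'_s\|\lesssim1$.} Consider the part of $B'_s$ where $L\le\ell(w,y)<2L$. Only points $z$ with $\hd(y,z)\le2L+3\nu$ contribute. Let
$$O_z=\{y:\ z\in I_1(e,y),\ \hd(y,z)\le2L+3\nu\},\qquad\omega_z(w)=\sigma^4_z(e;ws^{-1},w).$$
By Lemma~\ref{lem:interval}, $\sum_z\one_{O_z}\lesssim L$ and $\sum_z\omega_z^2\lesssim1$. For fixed $z$, the kernel $g^{[L]}(w^{-1}y)\sigma^3_z(y;ws^{-1},w)$ has squared Hilbert--Schmidt norm
$$\sum_ag^{[L]}(a)^2\sum_{z'}\sigma^3_{z'}(a;s^{-1},e)^2\lesssim\|g^{[L]}\|^2 .$$
Thus the pairing of this part of $B_s'$ with $f,f'\in\ell^2(\Gamma)$ is
$$\lesssim\|g^{[L]}\|\sum_z\|\omega_zf\|\,\|\one_{O_z}f'\|\lesssim L^{1/2}\|g^{[L]}\|\,\|f\|\,\|f'\| .$$
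Summing over $L$ gives $\|B'_s\|\lesssim\|g\|_*$.

Now \eqref{eq:tailsplit} yields
$$t\|K\|\lesssim N^{-1}+\sum_s\mu(s)\ell(s)^{1/2}\min\big(1,\ell(s)/N\big),$$
which tends to $0$ by \eqref{eq:moment}.
\end{proof}

\section{First return to a parabolic subgroup}\label{sec:parabolic}

In this section $H\in\Omega$ is fixed. We drop it from $V_H,q_H,M_H,W_H,\cL_H$ and $\chi_{\eta,H}$.

\subsection{The exit kernel}
Define
$$T(x,w)=\sum_vG(x,v)Q(v,w)\,\one[d_H(x,v)\le D<d_H(x,w)].$$
This dominates the weight of the paths from $x$ to $w$ whose projection is at distance more than $D$ from $\pi_H(x)$ for the first time at their last point. Cutting a path at that time gives
\begin{equation}\label{eq:exit}
G_t\one[d_H>D]\le TG_t .
\end{equation}

For an $H$-invariant kernel $K$, put $\|K\|_{2,H}^2=\sum_{x\in H\backslash\Gamma}\sum_yK(x,y)^2$. Assume that this is finite and that $K$ vanishes where $d_H>D$. Then
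\begin{equation}\label{eq:band}
\|K\|\lesssim\|K\|_{2,H}\qquad\text{and}\qquad\lim_{\eta\to\infty}\|(1-\chi_\eta)K\|=0 .
\end{equation}
Indeed, split $K$ into blocks along the fibres of $\pi_H$. Each block has Hilbert--Schmidt norm at most $\|K\|_{2,H}$, and each row and column has boundedly many non-zero blocks. This proves the first statement. The second follows by applying the first to $(1-\chi_\eta)K$.

For a kernel $K$, we write $K^{(j)}(x,y)=d_H(x,y)^jK(x,y)$.

\begin{lemma}\label{lem:T}
The operator $T$ is bounded and $\|(1-\chi_\eta)T\|\to0$ as $\eta\to\infty$. If $\sum_s\mu(s)|s|^2<\infty$, then $T^{(1)}$ and $T^{(2)}$ are bounded.
\end{lemma}

\begin{proof}
We have $T=R\sum_s\mu(s)T_s\rho_s$, where
$$T_s(x,v)=G(x,v)\one[d_H(x,v)\le D<d_H(x,vs)].$$
The substitution $a=x^{-1}v$, $Y=x^{-1}H$, together with (G2) and Proposition~\ref{prop:besov}, gives
$$\|T_s\|_{2,H}^2=\sum_ag(a)^2\sum_{Y\in\Gamma/H}\one[d_Y(e,a)\le D<d_Y(e,as)]\lesssim\sum_ag(a)^2\ell(as)\lesssim\ell(s).$$
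The first two claims follow from \eqref{eq:band}, \eqref{eq:moment} and dominated convergence.

For $T^{(2)}$, each term of the sum over $Y$ is multiplied by $d_Y(e,as)^4\le(D+d_Y(a,as))^4$. By (G2) and (G4), that sum is then $\lesssim\ell(as)+(1+|s|)^4$. Hence $\|T^{(1)}\|\le\|T^{(2)}\|\lesssim\sum_s\mu(s)(1+|s|)^2$.
\end{proof}

\subsection{The resolvent near a parabolic subgroup}
Define $V_t$ and $q_t$ like $V$ and $q$, using $t$-weights. Let $(1+t)G^\circ_t(x,y)$ be the $t$-weight of the paths from $x$ to $y$ which avoid $H$ entirely. Let $\iota:\ell^2(H)\to\ell^2(\Gamma)$ be the inclusion, and put $G_{t,H}=\iota^*G_t\iota$. Decomposing paths at their visits to $H$, or at their first step, gives
\begin{gather}
G_t=G^\circ_t+V_tG_{t,H}V_t^*,\qquad(1+t)G_{t,H}=\sum_{k\ge0}q_t^k,\label{eq:decomp}\\
\iota^*V_t=1,\qquad(\Delta+t)V_t=(1+t)\,\iota\,(1-q_t).\label{eq:harm}
\end{gather}

\begin{proposition}\label{prop:V}
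\begin{enumerate}
\item The operators $V$ and $\chi_\eta G_0^\circ$ are bounded, and $\|(1-\chi_\eta)V\|\to0$ as $\eta\to\infty$.
\item We have $\|q\|\le1$, and $\cL$ is positive semidefinite and injective.
\item For every $\eta$, $\displaystyle\lim_{t\to0}\big\|\chi_\eta\big(tG_t-W\,t(\cL+t)^{-1}W^*\big)\chi_\eta\big\|=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<t\le1$. The kernel $V_t\le(1+t)G_t\iota$ is bounded. The powers of the symmetric kernel $q_t$ are dominated by $(1+t)G_{t,H}$, so $\|q_t\|\le1$. By monotone convergence $\|q\|\le1$.

The set $\cN_\eta(H)\setminus H$ is a finite union of orbits $Ha$. For each of them, fix a path of positive weight from some $h_a\in H$ to $a$ with no other point in $H$. Concatenating with its translates gives $c_a>0$, independent of $t$, such that
$$c_aV_t(ha,y)\le q_t(hh_a,y),\qquad c_aG^\circ_t(ha,x)\le V_t(x,hh_a)\qquad(h\in H).$$
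Hence there are constants $C'_\eta$ with
\begin{equation}\label{eq:near}
\|\chi_\eta V_t\|\le C'_\eta,\qquad\|\chi_\eta G^\circ_t\|\le C'_\eta\|V_t\| .
\end{equation}

Let $A(x,y)=G(x,y)\one[y\in H,\ d_H(x,y)\le D]$. Then $\|A\|_{2,H}\le\|g\|$, so \eqref{eq:band} applies to $A$. As in \eqref{eq:exit}, we have $V_t\le A+TV_t$. Choose $\eta_0$ with $\|(1-\chi_{\eta_0})T\|\le1/2$. Then
$$\|V_t\|\le C'_{\eta_0}+\|A\|+\tfrac12\|V_t\| .$$
So $\|V_t\|$ is bounded uniformly in $t$. By monotone convergence and \eqref{eq:near}, $V$ and $\chi_\eta G^\circ_0$ are bounded. The inequality $V\le A+TV$ now gives $\|(1-\chi_\eta)V\|\to0$. This proves (1).

The projection onto $\ker(1-q)$ has trace at most $q^{2k}(e,e)$ for every $k$. Since $\sum_kq^k(e,e)=g(e)<\infty$, this projection is zero. This proves (2).

The functions in the range of $V-V_t$ vanish on $H$, and $(\Delta+t)(V-V_t)=tV$ outside $H$. As $G_t^\circ$ is the inverse of the compression of $\Delta+t$ to $\Gamma\setminus H$, we get $V-V_t=tG^\circ_tV$. Also $0\le V-V_t\le V$. Therefore
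$$\|V-V_t\|\le\|(1-\chi_\eta)V\|+t\,\|\chi_\eta G^\circ_0\|\,\|V\|$$
for every $\eta$, so $V_t\to V$ in norm.

Computing $V^*(\Delta+t)V_t$ in two ways with \eqref{eq:harm} gives
$$G_{t,H}^{-1}=(1+t)(1-q_t)=1-q+tV^*V_t .$$
The operators $tG_{t,H}$ and $t(1-q+tM)^{-1}$ have norm at most $1$, and their inverses differ by $V^*(V_t-V)$. Hence their difference tends to $0$. Finally,
$$V\,t(1-q+tM)^{-1}V^*=W\,t(\cL+t)^{-1}W^*,$$
so (3) follows from \eqref{eq:decomp} and (1).
\end{proof}

\subsection{The second moment of the first return kernel}

\begin{proposition}\label{prop:second}
If $\sum_s\mu(s)|s|^2<\infty$, then $q^{(2)}$ is bounded on $\ell^2(H)$.
\end{proposition}

\begin{proof}
Define the \emph{cut times} of a path $(x_i)$ as follows: $\tau_0=0$, and $\tau_j$ is the first $i>\tau_{j-1}$ with $d_H(x_{\tau_{j-1}},x_i)>D$. Let $\Lambda_t(x,w)$ be the $t$-weight of the paths from $x$ to $w$ which end at a cut time and avoid $H$ before their last point. Then
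$$\Lambda_t\le(1+t)G_t,\qquad\Lambda_t\le G^\circ_0+V\iota^*,\qquad\Lambda_t\le1+T\Lambda_t .$$
For $t>0$, the first inequality shows that $\Lambda_t$ is bounded. With $\eta_0$ as above, the other two give
$$\|\Lambda_t\|\le\|\chi_{\eta_0}G^\circ_0\|+\|V\|+1+\tfrac12\|\Lambda_t\|.$$
So $\Lambda=\Lambda_0$ is bounded.

For a path counted by $V(x,y)$, put $\xi_j=d_H(x_{\tau_{j-1}},x_{\tau_j})$. Then $d_H(x,y)\le D+\sum_j\xi_j$, so
$$d_H(x,y)^2\le2D^2+2\sum_j\xi_j^2+4\sum_{j<k}\xi_j\xi_k .$$
Splitting the path at the ends of the marked segments gives
$$V^{(2)}\le2D^2V+2\Lambda T^{(2)}V+4\Lambda T^{(1)}\Lambda T^{(1)}V,$$
which is bounded by Lemma~\ref{lem:T}. By (G3), $Q^{(2)}$ is bounded. Since $q=\iota^*QV$, we conclude with $q^{(2)}\le2\iota^*Q^{(2)}V+2\iota^*QV^{(2)}$.
\end{proof}

\section{Asymptotics of the full Green function}\label{sec:full}

We transport the objects of Section~\ref{sec:parabolic} to each $Y\in\cY$ by left translation, and denote them by $T_Y$, $W_Y$ and $\cL_Y$.

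\subsection{Concentration near parabolic cosets}

\begin{proposition}\label{prop:conc}
We have
$$\lim_{\eta\to\infty}\ \limsup_{t\to0}\ t\,\Big\|G_t-\sum_{Y\in\cY}\chi_{\eta,Y}G_t\chi_{\eta,Y}\Big\|=0 .$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nbhd}, the pairs $(x,y)$ lying in several sets $\cN_\eta(Y)^2$ satisfy $d(x,y)\le C_\eta$ and lie in at most $C_\eta$ of them. These pairs and the diagonal contribute an operator whose norm is bounded independently of $t$. By Proposition~\ref{prop:tail}, it remains to consider, for fixed $N$, the restriction $K$ of $G_t$ to the pairs $x\ne y$ with $\ell(x,y)\le N$ which lie in no $\cN_\eta(Y)^2$.

Take such a pair and a relative geodesic from $x$ to $y$. Each of its vertices lies in $I_1(e,x)\cup I_1(e,y)$. So it has two consecutive vertices $z\in I_1(e,x)$ and $z'\in I_1(e,y)$.

If $d(z,z')\le3D$, then $z\in I_0(x,y)$, and both $x$ and $y$ belong to
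$$O_z=\{u:\ z\in I_{3D+1}(e,u),\ \hd(u,z)\le N\}.$$

If $d(z,z')>3D$, then $z$ and $z'$ lie in a common coset $Y$, which contains no other vertex of the geodesic. By (G2), $d_Y(x,z)\le D$ and $d_Y(z',y)\le D$. Hence $d_Y(x,y)>D$. Moreover both $x$ and $y$ belong to
$$O_Y=\{u:\ \text{some }z''\in Y\cap I_1(e,u)\text{ satisfies }\hd(u,z'')\le N\}.$$

Therefore $K\le\sum_z\one_{O_z}K_z\one_{O_z}+\sum_Y\one_{O_Y}K_Y\one_{O_Y}$, where
$$K_z=G\,\one[z\in I_0(x,y)],\qquad K_Y=G_t\,\one[d_Y(x,y)>D,\ (x,y)\notin\cN_\eta(Y)^2].$$
Proposition~\ref{prop:besov} gives $\|K_z\|_{\HS}^2\lesssim\sum_a\ell(a)g(a)^2\lesssim1$. By \eqref{eq:exit} and its transpose, $t\|K_Y\|\le2\|(1-\chi_{\eta,Y})T_Y\|$. By Lemma~\ref{lem:interval}(2), each point lies in $\lesssim N$ of the sets $O_z$ and $O_Y$. So Lemma~\ref{lem:op}(1) yields
$$t\|K\|\lesssim N\Big(t+\max_{H\in\Omega}\|(1-\chi_{\eta,H})T_H\|\Big),$$
and we conclude with Lemma~\ref{lem:T}.
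\end{proof}

\subsection{Distinct cosets are almost orthogonal}
Let $\mathcal K=\bigoplus_{Y\in\cY}\ell^2(Y)$ and $\cL=\bigoplus_Y\cL_Y$. The cosets of each $H\in\Omega$ partition $\Gamma$, so $\mathcal K$ is a sum of $\#\Omega$ copies of $\ell^2(\Gamma)$. The operator $\cL$ is $\Gamma$-equivariant, and
$$F_\cL=\sum_{H\in\Omega}F_{\cL_H},\qquad b(u)=\int\mathrm e^{-u\lambda}\,dF_\cL(\lambda).$$
Define an equivariant operator $J_\eta:\mathcal K\to\ell^2(\Gamma)$ by
$$J_\eta f=\sum_Y\chi_{\eta,Y}W_Yf_Y .$$
It is bounded by Lemma~\ref{lem:nbhd}(1). Put $\Pi_\delta=\one_{[0,\delta]}(\cL)$.

\begin{theorem}\label{thm:model}
Let $0<\epsilon\le1/4$. There are $\eta,\delta>0$ and an equivariant operator $U:\mathcal K\to\ell^2(\Gamma)$ such that
$$U^*U=\Pi_\delta,\qquad\|U-J_\eta\Pi_\delta\|\le2\epsilon,\qquad\max_{H\in\Omega}\|(1-\chi_{\eta,H})W_H\|\le\epsilon,$$
and, for all small $t>0$,
\begin{equation}\label{eq:model}
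\big\|t(\Delta+t)^{-1}-U\,t(\cL+t)^{-1}U^*\big\|\le7\epsilon .
\end{equation}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:V} and~\ref{prop:conc} and Lemma~\ref{lem:op}(1), we can fix $\eta$ such that $\|(1-\chi_{\eta,H})W_H\|\le\epsilon$ for all $H$ and
\begin{equation}\label{eq:J}
\limsup_{t\to0}\big\|tG_t-J_\eta\,t(\cL+t)^{-1}J_\eta^*\big\|\le\epsilon .
\end{equation}
Since $\cL_H$ is injective, $\one_{[0,\delta]}(\cL_H)$ tends strongly to $0$ as $\delta\to0$. The set $\cN_\eta(H)$ has finitely many $H$-orbits, so
$$\gamma_\delta:=\max_{H\in\Omega}\ \sup_{x\in\cN_\eta(H)}\big\|\one_{[0,\delta]}(\cL_H)W_H^*\one_{\{x\}}\big\|\longrightarrow0 .$$
Fix $\delta$ with $2C_\eta\gamma_\delta\le\epsilon$.

Let $f$ be in the range of $\Pi_\delta$ and put $u_Y=\chi_{\eta,Y}W_Yf_Y$. Then
$$(1-\epsilon)\|f_Y\|\le\|u_Y\|\le\|f_Y\|,\qquad\sup_x|u_Y(x)|\le\gamma_\delta\|f_Y\| .$$
With the sets $E_Y$ of Lemma~\ref{lem:nbhd}, we get
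$$\sum_Y\|\one_{E_Y}u_Y\|^2\le C_\eta\gamma_\delta^2\|f\|^2,\qquad\Big\|\sum_Y\one_{E_Y}u_Y\Big\|\le C_\eta\gamma_\delta\|f\| .$$
The functions $u_Y-\one_{E_Y}u_Y$ have disjoint supports. It follows that
$$(1-2\epsilon)\|f\|\le\|J_\eta f\|\le(1+2\epsilon)\|f\| .$$
Let $U$ be the partial isometry in the polar decomposition of $J_\eta\Pi_\delta$. It is equivariant, $U^*U=\Pi_\delta$, and $\|U-J_\eta\Pi_\delta\|\le2\epsilon$.

Since $\|(1-\Pi_\delta)\,t(\cL+t)^{-1}\|\le t/\delta$, we may replace $J_\eta$ by $J_\eta\Pi_\delta$ in \eqref{eq:J}. Replacing $J_\eta\Pi_\delta$ by $U$ costs at most $2\epsilon(2+2\epsilon)\le5\epsilon$. This proves \eqref{eq:model}.
\end{proof}

Call two distribution functions $F,F'$ \emph{close} if, for every $c>1$, we have $F'(\lambda/c)\le F(\lambda)\le F'(c\lambda)$ for all small $\lambda>0$.

\begin{corollary}\label{cor:spectral}
The functions $F_\Delta$ and $F_\cL$ are close, and $\Omega_*\ne\emptyset$.
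\end{corollary}

\begin{proof}
Apply \eqref{eq:model} with $t=\lambda<\delta$ and $\epsilon<1/14$. The spectral subspace of $\lambda(\Delta+\lambda)^{-1}$ for $[1/2,1]$ has dimension $F_\Delta(\lambda)$. By \eqref{eq:minmax}, this lies between the dimensions of the spectral subspaces of $U\lambda(\cL+\lambda)^{-1}U^*$ for $[1/2+7\epsilon,1]$ and for $[1/2-7\epsilon,1]$. Thus
$$F_\cL\Big(\tfrac{1-14\epsilon}{1+14\epsilon}\,\lambda\Big)\le F_\Delta(\lambda)\le F_\cL\Big(\tfrac{1+14\epsilon}{1-14\epsilon}\,\lambda\Big).$$
Since $0$ is in the spectrum of $\Delta$, we have $F_\Delta(\lambda)>0$ for all $\lambda>0$. So $0$ is in the spectrum of some $\cL_H$, which means that $\|q_H\|=1$.
\end{proof}

\section{Proof of the local limit theorems}\label{sec:LLT}

From now on $\mu$ is aperiodic. Write $\widehat F(u)=\int\mathrm e^{-u\lambda}dF(\lambda)$. For positive functions, write $f\approx f'$ if, for every $c>1$, we have $f(cu)\le f'(u)\le f(u/c)$ for all large $u$. This relation is symmetric, transitive and compatible with sums, and it preserves the doubling property.

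\begin{lemma}\label{lem:laplace}
\begin{enumerate}
\item Let $F,F'$ be close distribution functions of finite measures on $(0,\infty)$, both positive on $(0,\infty)$. Then $\widehat F\approx\widehat{F'}$.
\item Let $B\ge0$ be a symmetric invariant kernel on a group, with $\|B\|=1$ and $B^n(e,e)\to0$. Assume that $B^k(e,e)>0$ for some odd $k$. Then $-1$ is not in the spectrum of $B$, and $B^{\lfloor u\rfloor}(e,e)\approx\widehat F_{1-B}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<c'<c$ and large $u$,
$$\widehat F(c'u)-\widehat F(cu)\ge\int\mathrm e^{-c'u\lambda}(1-\mathrm e^{-\lambda})\,dF(\lambda),$$
and the right side decays more slowly than any exponential. So it suffices to prove the inequalities defining $\approx$ up to exponentially small errors. In (1), these follow from $\widehat F(u)=u\int_0^\infty\mathrm e^{-u\lambda}F(\lambda)\,d\lambda$.

In (2), every real $f$ satisfies $\langle B^kf,f\rangle+\langle B^k|f|,|f|\rangle\ge2B^k(e,e)\|f\|^2$. So the spectrum of $B^k$ avoids $-1$, and so does that of $B$. The function $F_{1-B}$ vanishes at $0$ and is positive on $(0,\infty)$. Given $c>1$, we have $\mathrm e^{-cu\lambda}\le(1-\lambda)^{\lfloor u\rfloor}\le\mathrm e^{-u\lambda/c}$ for small $\lambda$ and large $u$. The rest of the spectrum of $1-B$ contributes exponentially small terms.
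\end{proof}

\subsection{Arbitrary parabolic subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown that $V_H$ is bounded and that $\Omega_*\ne\emptyset$. By Corollary~\ref{cor:spectral} and Lemma~\ref{lem:laplace},
$$Q^{\lfloor u\rfloor}(e,e)\approx\widehat F_\Delta(u)\approx b(u),$$
which is (1).

Let $\xi$ be a real continuous function on $[0,\infty)$ with support in some interval $[0,C]$. We claim that
\begin{equation}\label{eq:test}
\sup_{a\in\Gamma}\Big|\xi(n\Delta)(e,a)-\sum_{H\in\Omega}\tr\big(\xi(n\cL_H)W_H^*\rho_aW_H\big)\Big|=o(b(n)).
\end{equation}
Take $\epsilon,\eta,\delta,U$ as in Theorem~\ref{thm:model}, and $t=1/n$. The function $r\mapsto\xi(1/r-1)$ extends continuously to $[0,1]$ and vanishes near $0$. Approximating it uniformly by polynomials and using \eqref{eq:model}, we get $\|\xi(n\Delta)-U\xi(n\cL)U^*\|\le\epsilon'$ for large $n$. Here $\epsilon'$ depends only on $\epsilon$ and $\xi$, and tends to $0$ with $\epsilon$. For large $n$ we have $\xi(n\cL)=\Pi_\delta\xi(n\cL)$, so
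$$E=\xi(n\Delta)-J_\eta\,\xi(n\cL)J_\eta^*$$
has norm at most $\epsilon'+5\epsilon\|\xi\|_\infty$.

The operator $E$ is self-adjoint and equivariant. The projection $P$ onto the closure of its range satisfies, for large $n$,
$$\tr P\le F_\Delta(C/n)+F_\cL(C/n)\le2F_\cL(2C/n)\le2\mathrm e^{2C}b(n).$$
Since $E=PEP$, we have $|E(e,a)|\le\|E\|\tr P$ for all $a$. Next, by equivariance and the trace property,
\begin{align*}
\big(J_\eta\,\xi(n\cL)J_\eta^*\big)(e,a)&=\sum_{H\in\Omega}\ \sum_{x\in H\backslash\Gamma}\big(\chi_{\eta,H}W_H\xi(n\cL_H)W_H^*\chi_{\eta,H}\big)(x,xa)\\
&=\sum_{H\in\Omega}\tr\big(\xi(n\cL_H)W_H^*\chi_{\eta,H}\,\rho_a\,\chi_{\eta,H}W_H\big).
\end{align*}
Removing the factors $\chi_{\eta,H}$ changes this by at most $2\epsilon\|\xi\|_\infty F_\cL(C/n)$. Letting $\epsilon\to0$ proves \eqref{eq:test}.

Now fix $N$, and choose $\xi$ with $0\le\xi(r)\le\mathrm e^{-r}$ and $\xi(r)=\mathrm e^{-r}$ on $[0,N]$. We have
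\begin{align*}
|\mathrm e^{-n\lambda}-\xi(n\lambda)|&\le\mathrm e^{-N/2}\mathrm e^{-n\lambda/2}&&(\lambda\ge0),\\
|(1-\lambda)^n-\mathrm e^{-n\lambda}|&\le n\lambda^2\mathrm e^{-n\lambda}\lesssim n^{-1}\mathrm e^{-n\lambda/2}&&(0\le\lambda\le1).
\end{align*}
The spectrum of $\Delta$ in $[1,2]$ stays away from $2$, so its contribution is exponentially small. We also have $|f(\Delta)(e,a)|\le\tr|f|(\Delta)$ for continuous $f$, and $\widehat F_\Delta(n/2)\le b(n/4)$ for large $n$. Together with \eqref{eq:test}, this gives
$$\sup_a|Q^n(e,a)-b(n;a)|\le\big(2\mathrm e^{-N/2}+o(1)\big)\,b(n/4).$$
If $b$ is doubling, then $b(n/4)\lesssim b(n)$, and (2) follows by letting $N\to\infty$.
\end{proof}

\subsection{Amenable parabolic subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Let $H\in\Omega_*$. By Kesten's theorem, the norm of a non-negative invariant kernel $K$ on the amenable group $H$ equals its mass $|K|=\sum_yK(e,y)$; see \cite[Section~12]{Wo}. So $q_H$ is a probability measure. Its support generates $H$ by \eqref{eq:decomp}, and $q_H(e)>0$ because $H\ne\Gamma$. The function $\psi_H$ is positive by admissibility. The bounded kernel $V_H^*\rho_aV_H$ has mass
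$$\sum_{x\in\Gamma}V_H(x,e)\psi_H(xa)=\sum_{x\in H\backslash\Gamma}\psi_H(x)\psi_H(xa).$$
Hence $m_H=\|M_H\|<\infty$, and this mass equals $m_H\phi_H(a)$.

We have $\langle(1-q_H)f,f\rangle=\frac12\sum_hq_H(h)\|f-\rho_hf\|^2$. If this tends to $0$, then $\|f-\rho_hf\|\to0$ for every $h\in H$. By dominated convergence, for fixed $a$,
\begin{equation}\label{eq:scalar}
\langle V_H^*\rho_aV_Hf,f\rangle=\big(m_H\phi_H(a)+o(1)\big)\|f\|^2\quad\text{as}\quad\frac{\langle(1-q_H)f,f\rangle}{\|f\|^2}\to0 .
\end{equation}

By \eqref{eq:minmax}, $F_{\cL_H}(\lambda)$ is the supremum of the dimensions of the closed invariant subspaces on which $\langle(1-q_H)f,f\rangle\le\lambda\langle M_Hf,f\rangle$. Thus $F_{\cL_H}(\lambda)\le F_{1-q_H}(m_H\lambda)$. By \eqref{eq:scalar} with $a=e$, we also have $F_{\cL_H}(\lambda)\ge F_{1-q_H}(m_H\lambda/c)$ for $c>1$ and small $\lambda$. Lemma~\ref{lem:laplace} gives
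$$b_H(u):=\mathrm e^{-u\cL_H}(e,e)\ \approx\ \beta_H(u):=q_H^{*\lfloor u/m_H\rfloor}(e).$$
For $H\notin\Omega_*$, the function $F_{\cL_H}$ vanishes near $0$. Hence $b\approx\beta$, which proves the first claim.

Assume now that $\beta$, and hence $b$, is doubling. For $H\in\Omega_*$, $1<c\le2$ and large $n$,
$$|b_H(n)-\beta_H(n)|\le b_H(n/c)-b_H(cn)\lesssim(c-1)\,b_H(n/4)\lesssim(c-1)\,b(n).$$
So $b_H(n)=\beta_H(n)+o(b(n))$.

Let $v_n=\mathrm e^{-n\cL_H/2}\one_{\{e\}}$. Since $0$ is in the support of $dF_{\cL_H}$, we have $\langle\cL_Hv_n,v_n\rangle=o(\|v_n\|^2)$. So \eqref{eq:scalar} applies to $f_n=M_H^{-1/2}v_n$, and
$$\frac{\tr\big(\mathrm e^{-n\cL_H}W_H^*\rho_aW_H\big)}{b_H(n)}=\frac{\langle V_H^*\rho_aV_Hf_n,f_n\rangle}{\langle V_H^*V_Hf_n,f_n\rangle}\longrightarrow\phi_H(a).$$
Therefore $b(n;a)=\sum_{H\in\Omega_*}\phi_H(a)\beta_H(n)+o(b(n))$. In particular $b(n)\sim\beta(n)$. Since $\phi_H(a)>0$, Theorem~\ref{thm:main}(2) concludes the proof.
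\end{proof}

\subsection{Virtually nilpotent parabolic subgroups}\label{ssec:nilp}
We use two classical results. Let $\zeta$ be a symmetric, admissible, finitely supported probability measure on a group $H$, with $\zeta(e)>0$. If $H$ is virtually nilpotent of growth degree $k$, then $\zeta^{*n}(e)\sim c\,n^{-k/2}$ for some $c>0$ \cite[Corollary~1.17]{Al}. Otherwise $\zeta^{*n}(e)$ decays faster than any power of $n$, by the theorems of Gromov and Varopoulos; see \cite[Section~14]{Wo}.

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Let $H\in\Omega_*$ and $q=q_H$. By Proposition~\ref{prop:second} and amenability, $\sum_h|h|^2q(h)<\infty$. Parabolic subgroups are finitely generated and undistorted \cite{Os}. So $q$ has a finite second moment for the word length $|\cdot|_H$ of a finite generating set $S_H$ of $H$, which we choose inside the support of $q$.

Let $\zeta_j$ be obtained from $q$ by moving the mass of $\{|h|_H>j\}$ to $e$. Since $\|f-\rho_hf\|\le|h|_H\max_{s\in S_H}\|f-\rho_sf\|$, there are $\epsilon_j\to0$ such that
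$$\langle(1-\zeta_j)f,f\rangle\le\langle(1-q)f,f\rangle\le(1+\epsilon_j)\langle(1-\zeta_j)f,f\rangle .$$
By \eqref{eq:minmax},
$$\widehat F_{1-\zeta_j}\big((1+\epsilon_j)u\big)\le\widehat F_{1-q}(u)\le\widehat F_{1-\zeta_j}(u).$$
We apply Lemma~\ref{lem:laplace}(2) to $q$ and $\zeta_j$. If $H$ is not virtually nilpotent, then $q^{*n}(e)$ decays faster than any power. If $H$ has growth degree $k$, write $\zeta_j^{*n}(e)\sim c_jn^{-k/2}$. Then all limit points of $n^{k/2}q^{*n}(e)$ lie in $[(1+\epsilon_j)^{-k/2}c_j,\,c_j]$. As $j$ is arbitrary, this sequence has a finite positive limit.

If some $H\in\Omega_*$ is virtually nilpotent, then $\beta(u)$ is therefore equivalent to a positive multiple of $u^{-\mathbf d/2}$, and is doubling. Otherwise $\beta$ decays faster than any power. In both cases Theorem~\ref{thm:amenable} gives the result.
\end{proof}

\begin{remark}\label{rem:periodic}
Suppose that $\mu$ is not aperiodic. Then some homomorphism $\Gamma\to\{\pm1\}$ equals $-1$ on the support of $\mu$, and multiplication by it conjugates $Q$ to $-Q$. When this homomorphism takes the value $(-1)^n$ at $x^{-1}y$, we get $Q^n(x,y)=2Q_+^n(x,y)$, where $Q_+$ is the positive spectral part of $Q$. Aperiodicity was only used to discard the negative spectrum of $Q$. So the three theorems hold along these values of $n$, with $p_n/2$ in place of $p_n$.
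\end{remark}

\section{Optimality of the assumptions}\label{sec:sharp}

We use the free product construction of Cartwright \cite{Ca}, in a form that allows infinite support. Let $H$ be an infinite finitely generated amenable group. Let $\zeta_0$ be a symmetric admissible probability measure on $H$ with $\zeta_0(e)>0$ and $\sum_nn\zeta_0^{*n}(e)<\infty$. A large enough convolution power $\zeta$ of $\zeta_0$ satisfies $\sum_{n\ge0}(n+1)\zeta^{*n}(e)<2$. Take two copies $(H_i,\zeta_i)$ of $(H,\zeta)$, and put
$$\Gamma=H_1*H_2,\qquad\mu=\tfrac12(\zeta_1+\zeta_2).$$
Let $\gamma=\sum_n\zeta^{*n}$ and $f=\gamma/\gamma(e)$. Since $\|\gamma\|^2<2$, we have $\sum_{h\ne e}f(h)^2<1$. So the multiplicative extension of $f$ to reduced words belongs to $\ell^2(\Gamma)$.

\begin{lemma}\label{lem:free}
The measure $\mu$ is convergent and $g\lesssim f$. For $\Omega=\{H_1,H_2\}$, we have $\Omega_*=\Omega$ and $1-q_{H_i}=\frac R2(1-\zeta_i)$.
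\end{lemma}

\begin{proof}
Let $P=\sum_s\mu(s)\rho_s$, $\omega=1-1/\gamma(e)$ and $r=(1+\omega)/2$. On $H$, the $\zeta$-average of $f$ equals $f$ away from $e$, and equals $\omega$ at $e$. Hence
$$Pf=rf-\tfrac{1-\omega}2\one_{\{e\}}\quad\text{on }\Gamma .$$
Iterating gives $\sum_nr^{-n}p_n(\cdot,e)\lesssim f$. In particular $R\ge1/r$.

Let $\psi$ be the left $H_1$-invariant function which equals $f$ on the words not beginning with a letter of $H_1$. Then $P\psi=r\psi$ and $\psi\in\ell^2(H_1\backslash\Gamma)$. Restrict $\psi$ to the preimages of F\o lner sets under the map $\Gamma\to H_1$ which reads the initial $H_1$-letter. This map changes only along steps inside $H_1$, so the Rayleigh quotients of these restrictions tend to $r$. Thus $R=1/r$, and $g\lesssim f\in\ell^2(\Gamma)$.

Condition \eqref{eq:moment} holds for $\Omega=\{H_1,H_2\}$. By Theorem~\ref{thm:main} and symmetry, $\Omega_*=\Omega$, so each $q_{H_i}$ is a probability measure. A path leaving $H_i$ can only come back at the same point. Hence $q_{H_i}=\frac R2\zeta_i$ away from $e$.
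\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $0<\alpha'<2$. On $\Z^k$, the probability measure proportional to $(1+\|h\|)^{-k-\alpha'}$ has finite moments of all orders less than $\alpha'$. Its Fourier transform is $1-(c+o(1))\|\theta\|^{\alpha'}$ near $0$. So its return probabilities are equivalent to a multiple of $n^{-k/\alpha'}$. The same holds for its convolution powers and for the corresponding measures $q_{H_i}$ of Lemma~\ref{lem:free}.

(1) Take this measure as $\zeta_0$, with $k=1$ and $\alpha<\alpha'<1/2$. Then $\Gamma$ is free on two generators $a_1,a_2$, and $\mu$ is convergent with a finite moment of order $\alpha$. We now regard $\Gamma$ as hyperbolic relative to the single free factor $Z=\langle a_1a_2\rangle$. We have $g((a_1a_2)^j)\lesssim f(a_1)^{2|j|}$ and $f(a_1)<1$. So $\sum_nq_Z^{*n}=g|_Z$ has finite mass. Hence $q_Z$ has mass less than $1$, and $\Omega_*=\emptyset$.

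(2) Take $k=\mathbf d$, and apply Lemma~\ref{lem:free} and Theorem~\ref{thm:amenable}.

(3) Take $H=(\Z/2\Z)\wr\Z^3$ and $\zeta_0$ finitely supported. For symmetric, admissible, finitely supported walks on $H$, the logarithm of the return probability at time $2n$ is comparable to $-n^{3/5}$ \cite{PS2}. By Theorem~\ref{thm:amenable} and Lemma~\ref{lem:laplace}, both $-\log Q^n(e,e)$ and $-\log\widehat F_\Delta(n)$ are comparable to $n^{3/5}$. Using $F_\Delta(\lambda)\le\mathrm e^{u\lambda}\widehat F_\Delta(u)$ with $u$ a small multiple of $\lambda^{-5/2}$, we get $F_\Delta(\lambda)\le\exp(-c\lambda^{-3/2})$ for small $\lambda$. Hence
$$Q^n(e,e)\sim\int_{[n^{-9/20},\,1]}(1-\lambda)^n\,dF_\Delta(\lambda).$$
Let $\mu'=(R\mu+\one_{\{e\}})/(R+1)$, and mark the objects attached to $\mu'$ with a prime. Then $Q'=(1+Q)/2$, so $\mu'$ is convergent. Moreover $V'_{H_i}=V_{H_i}$ and $q'_{H_i}=(1+q_{H_i})/2$, so $b'(2n)=b(n)$. On $[0,1]$ we have $(1-\lambda/2)^2\ge(1-\lambda)(1+\lambda^2/4)$. Therefore
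$$\frac{(Q')^{2n}(e,e)}{Q^n(e,e)}\ge(1+o(1))\Big(1+\tfrac14n^{-9/10}\Big)^n\longrightarrow\infty .$$
So the equivalence $R^np_n(e,e)\sim b(n)$ fails for at least one of $\mu$ and $\mu'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G.~Alexopoulos, \emph{Random walks on discrete groups of polynomial volume growth}, Ann. Probab. 30 (2002), 723--801.

\bibitem{Be} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{CG} E.~Candellero and L.~Gilch, \emph{Phase transitions for random walk asymptotics on free products of groups}, Random Structures Algorithms 40 (2012).

\bibitem{Ca} D.~Cartwright, \emph{Some examples of random walks on free products of discrete groups}, Ann. Mat. Pura Appl. 151 (1988).

\bibitem{DS} C.~Dru\c tu and M.~Sapir, \emph{Relatively hyperbolic groups with rapid decay property}, Int. Math. Res. Not. (2005).

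\bibitem{D1} M.~Dussaule, \emph{Local limit theorems in relatively hyperbolic groups I: rough estimates}, Ergodic Theory Dynam. Systems 42 (2022).

\bibitem{D2} M.~Dussaule, \emph{Local limit theorems in relatively hyperbolic groups II: the non-spectrally degenerate case}, Compos. Math. 158 (2022).

\bibitem{DG} M.~Dussaule and I.~Gekhtman, \emph{Stability phenomena for Martin boundaries of relatively hyperbolic groups}, Probab. Theory Related Fields 179 (2021).

\bibitem{DPT} M.~Dussaule, M.~Peign\'e and S.~Tapie, \emph{A local limit theorem for convergent random walks on relatively hyperbolic groups}, arXiv:2202.11339.

\bibitem{DPT2} M.~Dussaule, M.~Peign\'e and S.~Tapie, \emph{Exotic local limit theorems at the phase transition in free products}, arXiv:2303.05818.

\bibitem{Go1} S.~Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014).

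\bibitem{Go2} S.~Gou\"ezel, \emph{Martin boundary of random walks with unbounded jumps in hyperbolic groups}, Ann. Probab. 43 (2015).

\bibitem{GL} S.~Gou\"ezel and S.~Lalley, \emph{Random walks on co-compact Fuchsian groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{Ha} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979).

\bibitem{Lu} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Os} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no.~843.

\bibitem{PS1} C.~Pittet and L.~Saloff-Coste, \emph{On the stability of the behavior of random walks on groups}, J. Geom. Anal. 10 (2000).

\bibitem{PS2} C.~Pittet and L.~Saloff-Coste, \emph{On random walks on wreath products}, Ann. Probab. 30 (2002).

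\bibitem{Sim} B.~Simon, \emph{Correlation inequalities and the decay of correlations in ferromagnets}, Comm. Math. Phys. 77 (1980).

\bibitem{Sis} A.~Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. 59 (2013).

\bibitem{Wo} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
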